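\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Oc}{\mathcal O}
\newcommand{\ag}{\mathfrak a}
\newcommand{\bg}{\mathfrak b}
\renewcommand{\gg}{\mathfrak g}
\renewcommand{\ng}{\mathfrak n}
\newcommand{\rg}{\mathfrak r}
\newcommand{\sg}{\mathfrak s}
\newcommand{\zg}{\mathfrak z}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}
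\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tr}{Tr}

\title{$C^*$-rigidity and non-rigidity of nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Heisenberg groups are determined by their $C^*$-algebras among all locally compact groups, and that the $C^*$-algebra of a locally compact group detects whether it is a connected, simply connected nilpotent Lie group. We also prove that the $C^*$-algebra of a nonsingular two-step nilpotent Lie group depends only on the dimensions of the group and of its centre. Hence the isomorphism problem for $C^*$-algebras of nilpotent Lie groups has a negative answer.
\end{abstract}

\maketitle

\section{Introduction}

We ask how much of a nilpotent Lie group is retained by its $C^*$-algebra. A group $N$ is called \emph{$C^*$-rigid} within a class of locally compact groups if every $G$ in that class satisfies
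\[
C^*(G)\simeq C^*(N)\implies G\simeq N .
\]
Solvable Lie groups can fail to be rigid \cite{LiLu13}. Whether two 1-connected nilpotent Lie groups with isomorphic $C^*$-algebras must be isomorphic is the \emph{isomorphism problem} stated in \cite{LiLu13} and \cite{BB21}. Its analogue for finitely generated torsion-free two-step nilpotent groups has a positive answer \cite{ER18}.

The closest earlier results are due to I.~and D.~Belti\c t\u a. They proved in \cite{BB21} that several families of nilpotent Lie groups are rigid among the exponential Lie groups. In \cite{BB25a} they showed that the Heisenberg group $H_n$ is rigid among the 1-connected Lie groups, and in \cite{BB25b} that within this class it is determined even by the topological space $\widehat{H_n}$. The last paper also contains non-isomorphic nilpotent Lie groups with homeomorphic duals. To our knowledge the isomorphism problem has remained open.

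In this paper we allow $G$ to be any locally compact group. The first step is to recognize nilpotent Lie groups.

\begin{theorem}\label{rec}
Let $G$ be a locally compact group.
\begin{enumerate}[{\rm(a)}]
\item If $G$ is connected, then it is a 1-connected nilpotent Lie group if and only if $\widehat G$ is a connected $T_1$ space with the following property:
\begin{enumerate}
\item[$(*)$] every sequence in $\widehat G$ that converges both to the trivial representation and to another point has uncountably many cluster points.
\end{enumerate}
\item If $C^*(G)$ or $C^*_r(G)$ is isomorphic to the $C^*$-algebra of a 1-connected nilpotent Lie group, then $G$ is a 1-connected nilpotent Lie group.
\end{enumerate}
\end{theorem}

Thus the rigid groups of \cite{BB21} are rigid among all locally compact groups. They include the groups $H_n\times\RR^l$ and all 1-connected nilpotent Lie groups of dimension at most~$5$.

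The second step concerns the natural family to which $H_n$ belongs. A 1-connected two-step nilpotent Lie group $N$, with Lie algebra $\ng$ and centre $\zg\subseteq\ng$, is \emph{nonsingular} (or a M\'etivier group) if the form
\[
\omega_\lambda(v,w):=\langle\lambda,[v,w]\rangle
\]
on $V:=\ng/\zg$ is nondegenerate for every $\lambda\in\zg^*\setminus\{0\}$. Its \emph{type} is $(\dim V,\dim\zg)$. The only group of type $(2n,1)$ is $H_n$. Our main result finds all the groups that share their $C^*$-algebra with a nonsingular group.

\begin{theorem}\label{main}
Let $N$ be nonsingular of type $(2n,k)$. For a locally compact group $G$ the following are equivalent:
\begin{enumerate}[{\rm(i)}]
\item $G$ is a nonsingular nilpotent Lie group of type $(2n,k)$;
\item $C^*(G)\simeq C^*(N)$;
\item $C^*_r(G)\simeq C^*(N)$;
\item $G$ is connected and $\widehat G$ is homeomorphic to $\widehat N$.
\end{enumerate}
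\end{theorem}

The case $k=1$ contains the rigidity theorems of \cite{BB25a} and \cite{BB25b}. For $k\ge2$, the implication (i)$\Rightarrow$(ii) solves the isomorphism problem in the negative.

\begin{corollary}\label{dich}
The groups $H_n$, the complex Heisenberg group of real dimension~$6$ and the quaternionic Heisenberg group of dimension~$7$ are $C^*$-rigid among all locally compact groups. Every other nonsingular group shares its $C^*$-algebra with uncountably many pairwise non-isomorphic 1-connected two-step nilpotent Lie groups.
\end{corollary}

For instance, the complex Heisenberg group of real dimension $10$ is not rigid. We do not know whether connectedness can be omitted from (iv).

The paper is organized as follows. Section~\ref{toep} shows that a family of Toeplitz quantizations is determined by its density and its index. Section~\ref{nilp}, which is independent of it, proves Theorem~\ref{rec}. Section~\ref{pf} proves Theorem~\ref{main} and Corollary~\ref{dich}.

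Throughout, `1-connected' stands for connected and simply connected, and Lie algebras are denoted by Gothic letters. We write $G_0$ for the identity component of $G$, $G_{\rm ab}:=G/\overline{[G,G]}$, $\Kc$ for the compact operators and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. A character is a one-dimensional unitary representation.

\section{Uniqueness of Toeplitz quantizations}\label{toep}

The plan is to split off a diagonal representation that carries almost all of the trace, and to apply a stable uniqueness theorem to the remainder. This strategy is borrowed from the classification theory of $C^*$-algebras; see \cite{GL98}, \cite{DE01} and \cite{Sch20}.

Fix an even integer $m\ge2$ and a sphere $Y$, and put $X:=Y\times[1,\infty)$. A family of operators is called \emph{continuous} if it is $*$-strongly continuous. We use the following algebras of families $a(y,t)$ over $X$, and the same letters for families of operators between two different Hilbert spaces.
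\begin{itemize}
\item $\Mc$ consists of the bounded continuous families.
\item $\Bc:=C_b(X,\Kc)$ and $\Ic:=C_0(X,\Kc)$, where continuity is in norm.
\item $\Jc$ consists of the $a\in\Bc$ such that, for each $\varepsilon>0$, the number of singular values of $a(y,t)$ above $\varepsilon$ is $o(t^m)$ as $t\to\infty$, uniformly in $y$.
\end{itemize}
Then $\Ic\subseteq\Jc\subseteq\Bc$ are closed ideals of $\Mc$, and $\Jc$ contains the algebra $C(Y,\Kc)$ of families independent of $t$. We write $a\equiv b$ if $a-b\in\Ic$.

Functions on $\RR^m$ act by multiplication on $\Lc:=L^2(\RR^m,\CC^d)$, where $d\ge1$ is arbitrary. Put $g_t(\xi):=g(\xi/t)$, and let $\chi_r$ be the indicator function of $\{|\xi|_\infty<r\}$. A family $P=(P_y)_{y\in Y}$ of orthogonal projections on $\Lc$ is \emph{admissible of density $\rho>0$} if it has integral kernels $p_y(\xi,\xi')$, continuous in $(y,\xi,\xi')$, with
\[
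\|p_y(\xi,\xi')\|\le Ce^{-|\xi-\xi'|^2/C},\qquad \operatorname{tr}p_y(\xi,\xi)=\rho .
\]
Such a family is continuous. If $g$ is bounded with compact support, then $y\mapsto gP_y$ is $\|\cdot\|_2$-continuous and $\|gP_y\|_2^2=\rho\int|g|^2$.

Let $\Ac$ be the algebra of continuous functions on the radial compactification of $\RR^m$. The smooth functions that are homogeneous of degree zero outside a ball are dense in $\Ac$, and they satisfy
\begin{equation}\label{grad}
|\nabla g_t(\xi)|\le C_g/(t+|\xi|)\qquad(t\ge1).
\end{equation}
For such $g$, the Schur test gives $\|(1-\chi_r)[P_y,g_t]\|=O(1/(t+r))$ for $r\ge0$, while $\chi_r[P_y,g_t]$ is compact and norm continuous in $(y,t)$. Hence
\begin{equation}\label{comm}
Pg_t\equiv g_tP\qquad(g\in\Ac).
\end{equation}

Let $\Ec(P)$ be the set of pairs $(a,f)$, where $f\in C_0(\RR^m)$ and $a\colon Y\times(0,\infty)\to\Kc(\Lc)$ is norm continuous, such that $a=PaP$ and
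\[
\lim_{t\to0}\sup_y\|a(y,t)\|=0,\qquad \lim_{t\to\infty}\sup_y\|a(y,t)-P_yf_tP_y\|=0 .
\]
By \eqref{comm} it is a $C^*$-algebra.

Let $\gamma$ be the self-adjoint Clifford multiplication of $\RR^m$ on the spinor module $\Sigma=\Sigma^+\oplus\Sigma^-$, and put $u(\xi):=\gamma(\xi)|_{\Sigma^+}/\max(1,|\xi|)$. We regard $u$ as a square matrix over $\Ac$, unitary for $|\xi|\ge1$. The index map of the extension
\[
0\to C_0(\RR^m)\to\Ac\to C(S^{m-1})\to0
\]
sends its class to a generator $\beta$ of $K_0(C_0(\RR^m))$ \cite{ABS64}. By \eqref{comm}, the family $PuP$ on the range of $P$ is unitary modulo $C(Y,\Kc)$. Its index is denoted by
\[
\ind P\in K_0(C(Y,\Kc))=K^0(Y).
\]

\begin{proposition}\label{unique}
If $P$ and $\widetilde P$ are admissible families with the same density and the same index, then $\Ec(P)\simeq\Ec(\widetilde P)$.
\end{proposition}

We need two known results. The first is a special case of \cite[Thm.~3.2]{RT11}.

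\begin{lemma}[Robert--Tikuisis]\label{RT}
Let $\Omega$ be a finite-dimensional locally compact Hausdorff space, and let $M,M'$ be countably generated Hilbert $C_0(\Omega)$-modules. If their fibres satisfy $\dim M'_x\ge\dim M_x+\dim\Omega$ for all $x$, then $M$ embeds isometrically in $M'$.
\end{lemma}

Fix a dense sequence $(x_j)_{j\ge1}$ of distinct nonzero points of $\RR^m$. For $j\ge1$ and $f\in C_0(\RR^m)$ put $\eta_j(f):=f(x_j)$ and $\eta_{-j}(f):=0$.

\begin{lemma}[Dadarlat--Eilers]\label{DE}
Let $B$ be a separable $C^*$-algebra, and let $\varphi,\widetilde\varphi\colon C_0(\RR^m)\to B$ be $*$-homomorphisms with $\varphi_*\beta=\widetilde\varphi_*\beta$. Let $\Phi(f)$ be the diagonal multiplier of $B\otimes\Kc(\ell^2(\ZZ))$ with entry $\varphi(f)$ at $0$ and entry $\eta_j(f)1$ at $j\ne0$. Define $\widetilde\Phi$ likewise. Then there is a norm continuous path of unitaries $v_s\in1+B\otimes\Kc$, $s\ge0$, such that
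\[
\lim_{s\to\infty}\|v_s\Phi(f)-\widetilde\Phi(f)v_s\|=0\qquad(f\in C_0(\RR^m)).
\]
\end{lemma}

\begin{proof}
By Bott periodicity, $\varphi$ and $\widetilde\varphi$ have the same class in $KK(C_0(\RR^m),B)$. The unital extension of $\bigoplus_{j\ge1}\eta_j$ is faithful and has no nonzero compact operator in its range. Hence $1\otimes\bigoplus_{j\ge1}\eta_j$ is absorbing, by Kasparov's theorem \cite[Thm.~6]{Ka80}. The stable uniqueness theorem \cite[Thm.~3.8]{DE01} (see also \cite[\S2]{Sch20}) says that a Cuntz pair with zero $KK$-class becomes asymptotically unitarily equivalent, through unitaries in $\CC1+B\otimes\Kc$, after any absorbing representation is added. Apply it to $(\varphi\oplus0,\widetilde\varphi\oplus0)$ and normalize the scalar parts.
\end{proof}

We now define the diagonal representation. Let $j_0$ be a large integer. For each $j\ge j_0$, divide the shell $2^j\le|\xi|_\infty<2^{j+1}$ into cubes of side $2^j/j$; there are fewer than $(4j)^m$ of them. For such a cube $c$, with centre $\xi_c$ and side $\ell_c$, put
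\[
\delta_c:=\ell_c^{-1/2},\qquad n_c:=\lfloor\rho\ell_c^m-\ell_c^{m-1/4}\rfloor .
\]
As $c\to\infty$ we have $\ell_c/|\xi_c|\to0$ and $n_c/\ell_c^m\to\rho$. We take $j_0$ so large that all $n_c>0$ and $\sum_c\delta_c<1$. Set
\[
\Dc:=\bigoplus_c\CC^{n_c},\qquad D(g):=\bigoplus_c g(\xi_c)1_{n_c}\quad(g\in\Ac).
\]

\begin{lemma}\label{split}
Let $P$ be admissible of density $\rho$. For every sufficiently large $j_0$ there is a continuous family of unitaries $(S_y,R_y)\colon\ell^2\oplus\Dc\to P_y\Lc$ such that
\begin{enumerate}[{\rm(i)}]
\item $g_tR\equiv RD(g_t)$ for all $g\in\Ac$;
\item $\sup_y\|\chi_tS_y\|_2^2=o(t^m)$ as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We count eigenvalues as in \cite{La67}. Let $T_c(y):=1_cP_y1_c$. Then
\[
\Tr T_c=\rho\ell_c^m,\qquad \Tr(T_c-T_c^2)=\|1_cP(1-1_c)\|_2^2\le C'\ell_c^{m-1}.
\]
An eigenvalue $\mu\le1-\delta_c$ satisfies $\mu\le(\mu-\mu^2)/\delta_c$. So at least $\rho\ell_c^m-C'\ell_c^{m-1/2}$ eigenvalues exceed $1-\delta_c$. For large $j_0$ this number is at least $n_c+1+\dim Y$.

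Apply Lemma~\ref{RT} to the free module of rank $n_c+1$ and the Hilbert $C(Y)$-module generated by the range of $(T_c-1+\delta_c)_+$. We obtain a norm continuous family of isometries $W_c(y)\colon\CC^{n_c+1}\to1_c\Lc$ with values in the spectral subspace of $T_c(y)$ for $(1-\delta_c,1]$. In particular $\|(1-P)W_c\|^2\le\delta_c$.

The $W_c$ have orthogonal ranges, so they form a continuous family of isometries $W^+\colon\bigoplus_c\CC^{n_c+1}\to\Lc$. Since $\sum\delta_c<1$, the family $E:=(1-P)W^+$ belongs to $C(Y,\Kc)$ and has norm less than $1$. Thus
\[
R^+:=(W^+-E)(1-E^*E)^{-1/2}
\]
is a continuous family of isometries into $P\Lc$, and $R^+-W^+\in C(Y,\Kc)$. Let $R$ and $W$ be the restrictions of $R^+$ and $W^+$ to $\Dc$. The projections $P_y-R_yR_y^*$ have infinite rank, as we left out one vector for each cube. By the Dixmier--Douady theorem \cite[10.8.7]{Di77}, their ranges form a trivial field of Hilbert spaces over $Y$. A trivialization gives $S$.

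For (i) we may assume \eqref{grad}. Then $g_tW-WD(g_t)$ is block diagonal, with finite-rank blocks of norm $O(\ell_c/(t+|\xi_c|))$, so it lies in $\Ic$. Moreover $g_t$ and $D(g_t)$ converge $*$-strongly to the scalar $g(0)$ as $t\to\infty$. As $R-W\in C(Y,\Kc)$, this gives $g_t(R-W)\equiv(R-W)D(g_t)$.

For (ii) it suffices to take $t=2^j$. Let $\varepsilon_c$ be the supremum over $y$ of the norm of $R_y-W_y$ on $\CC^{n_c}$. Then $\varepsilon_c\to0$ by compactness. Summing over the cubes contained in the support of $\chi_t$, we get
\[
\|\chi_tR_y\|_2^2\ge\sum_c n_c(1-\varepsilon_c)_+^2=\rho(2t)^m(1-o(1)).
\]
Finally, $\|\chi_tS_y\|_2^2+\|\chi_tR_y\|_2^2=\|\chi_tP_y\|_2^2=\rho(2t)^m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{unique}]
Apply Lemma~\ref{split} to $P$ and $\widetilde P$ with the same $j_0$, hence with the same $D$. By \eqref{comm} and Lemma~\ref{split}(i), $SS^*=P-RR^*$ commutes with $g_t$ modulo $\Ic$. Therefore $\varphi(g):=S^*g_tS$ defines a unital $*$-homomorphism $\Ac\to\Mc/\Ic$, and
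\begin{equation}\label{dec}
(S,R)^*g_t(S,R)\equiv\Psi(g):=\varphi(g)\oplus D(g_t).
\end{equation}
By Lemma~\ref{split}(ii), $\varphi$ maps $C_0(\RR^m)$ into $\Jc/\Ic$. Define $\widetilde\varphi$ and $\widetilde\Psi$ in the same way from $\widetilde P$.

\emph{Step 1: $\varphi_*\beta=\widetilde\varphi_*\beta$ in $K_0(\Jc/\Ic)$.}
By naturality, $\varphi_*\beta$ is the image under the index map of the class of $S^*u_tS$ in $K_1(\Mc/\Jc)$. The function $u_t-u$ vanishes for $|\xi|\ge t$, so $S^*(u_t-u)S$ has entries in $\Jc$ by Lemma~\ref{split}(ii). We may therefore replace $S^*u_tS$ by $S^*uS$, which does not depend on $t$. Thus $\varphi_*\beta$ is the image of the index of $S^*uS$ under $C(Y,\Kc)\to\Jc/\Ic$. This index equals $\ind P$, by \eqref{dec} at $t=1$ and because $D(u)$ is unitary. The claim follows from $\ind P=\ind\widetilde P$.

By continuity of $K_0$, there is a separable subalgebra $B\subseteq\Jc/\Ic$ that contains the images of $C_0(\RR^m)$ under $\varphi$ and $\widetilde\varphi$, and in which $\varphi_*\beta=\widetilde\varphi_*\beta$. Let $\Phi$, $\widetilde\Phi$ and $v_s$ be as in Lemma~\ref{DE}.

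\emph{Step 2: placing the representations $\eta_j$ inside $D$.}
Lift a strictly positive contraction of $B$ to a positive contraction $h\in\Jc$. Choose a continuous function $\varepsilon(t)>0$ tending to $0$ so slowly that $h(y,t)$ has $o(t^m)$ eigenvalues above $\varepsilon(t)$, uniformly in $y$. Then $e:=\min(1,(h/\varepsilon-1)_+)\in\Bc$ has rank $o(t^m)$ and $eh\equiv h$. Hence $e$ acts as a unit on $B$.

For $j\ge1$ put $\zeta_j(t):=tx_j$ and $\zeta_{-j}(t):=t^2x_j$. For $j\neq0$ let $\Lambda_j(t)$ be the set of cubes with $|\xi_c-\zeta_j(t)|<r_j(t)|\zeta_j(t)|$. If $r_j$ were a positive constant, then $\sum_{c\in\Lambda_j(t)}n_c$ would be at least a positive multiple of $t^m$ for large $t$. So we can choose a continuous function $r_j(t)>0$ tending to $0$, and a number $t_j$, such that
\[
\sum_{c\in\Lambda_j(t)}n_c\ge\operatorname{rank}e(y,t)+\dim X\qquad(y\in Y,\ t\ge t_j).
\]
Over $Y\times[t_j,\infty)$, Lemma~\ref{RT} gives an embedding $\iota_j$ of the module generated by the range of $e$ into the module of $\Dc$-valued $C_0$-functions whose value at $(y,t)$ lies in $\bigoplus_{c\in\Lambda_j(t)}\CC^{n_c}$. The family $\iota_je^{1/2}=(\iota_je^{1/4})e^{1/4}\colon\ell^2\to\Dc$ is norm continuous, since its first factor is bounded and strongly continuous and its second is compact and norm continuous. Cutting it off near $t_j$, we obtain $w_j\in\Bc$.

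For $i\ne j$ the sets $\Lambda_i(t)$ and $\Lambda_j(t)$ are eventually disjoint. Also $f(\xi_c/t)\to\eta_j(f)$ uniformly for $c\in\Lambda_j(t)$. Hence, for $i,j\ne0$ and $f\in C_0(\RR^m)$,
\begin{equation}\label{wj}
w_i^*w_j\equiv\delta_{ij}e,\qquad D(f_t)w_j\equiv\eta_j(f)w_j .
\end{equation}

Regard the $w_j$ as maps into $\ell^2\oplus\Dc$, and let $w_0$ be the inclusion of the first summand. By \eqref{wj}, the formula $\Theta(b\otimes e_{ij}):=w_ibw_j^*$, where $e_{ij}$ are the matrix units, defines a $*$-homomorphism $\Theta\colon B\otimes\Kc(\ell^2(\ZZ))\to\Bc/\Ic$. It satisfies
\begin{gather*}
\Theta(b\Phi(f))=\Theta(b)\Psi(f),\qquad \Theta(\widetilde\Phi(f)b)=\widetilde\Psi(f)\Theta(b),\\
\Theta(\Phi(f)-\widetilde\Phi(f))=\Psi(f)-\widetilde\Psi(f).
\end{gather*}
Therefore the unitaries $U_s:=1+\Theta(v_s-1)$ of $\Mc/\Ic$ satisfy
\begin{equation}\label{asy}
U_s\Psi(f)-\widetilde\Psi(f)U_s=\Theta\bigl(v_s\Phi(f)-\widetilde\Phi(f)v_s\bigr)\to0\qquad(s\to\infty).
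\end{equation}

\emph{Step 3: reparametrization.}
Lift $U_s$ to a norm continuous path $U_s(y,t)$ in $1+\Bc$, and fix a dense sequence in $C_0(\RR^m)$. By compactness of $[i,i+1]$, there are numbers $\tau_i\uparrow\infty$ such that the following holds for $s\in[i,i+1]$, $t\ge\tau_i$ and $y\in Y$:
\begin{itemize}
\item $U_s(y,t)$ is within $1/i$ of a unitary;
\item for the first $i$ functions $f$ of the sequence, the norm of $U_s\Psi(f)-\widetilde\Psi(f)U_s$ at $(y,t)$ exceeds its norm in $\Mc/\Ic$ by at most $1/i$.
\end{itemize}
Let $s(t)$ be piecewise linear with $s(\tau_i)=i$. For $t\ge\tau_2$, let $U(y,t)$ be the unitary factor in the polar decomposition of $U_{s(t)}(y,t)$. For $0<t\le\tau_2$ put $U(y,t):=U(y,\tau_2)$. By \eqref{asy}, $U\Psi(f)\equiv\widetilde\Psi(f)U$ for all $f\in C_0(\RR^m)$.

Now $U':=(\widetilde S,\widetilde R)U(S,R)^*$ is a continuous family of unitaries $P_y\Lc\to\widetilde P_y\Lc$. By \eqref{dec}, $U'f_tU'^*\equiv\widetilde Pf_t\widetilde P$. Hence $(a,f)\mapsto(U'aU'^*,f)$ is the required isomorphism.
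\end{proof}

\section{Characterizations of nilpotent Lie groups: proof of Theorem~\ref{rec}}\label{nilp}

For a 1-connected nilpotent Lie group $N$ we identify $\widehat N$ with $\ng^*/N$ by the Kirillov homeomorphism \cite{Br73}. The quotient map $\xi\mapsto\Oc_\xi$ is open, and $\widehat N$ is connected and $T_1$. The characters form the closed Hausdorff subset $[\ng,\ng]^\perp$, and all other irreducible representations are infinite-dimensional. We write $\ng=\ng^1\supseteq\ng^2\supseteq\cdots$ for the descending central series. The next lemma is close to results in \cite[\S3]{BB21}.

\begin{lemma}\label{line}
Every coadjoint orbit of $N$ that is not a point is invariant under translation by some line in $[\ng,\ng]^\perp$. If a sequence of such orbits converges to a character, then a subsequence converges to every point of an affine line of characters.
\end{lemma}

\begin{proof}
Given $\xi\notin[\ng,\ng]^\perp$, let $s\ge2$ be maximal with $\xi|_{\ng^s}\ne0$. Choose $x\in\ng^{s-1}$ with $\theta:=\xi\circ\ad x\ne0$. Then $\theta\in[\ng,\ng]^\perp$ and $\xi\circ e^{r\ad x}=\xi+r\theta$, so $\Oc_\xi+\RR\theta=\Oc_\xi$.

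For the second assertion, choose points $\xi_j$ of the orbits converging to the character $\chi$, and corresponding unit vectors $\theta_j$. Along a subsequence $\theta_j\to\theta$, and then $\xi_j+r\theta_j\to\chi+r\theta$ for every $r\in\RR$.
\end{proof}

We recall two facts on property (T) for locally compact groups from \cite[Thms.~1.2.5 and 1.7.11]{BHV08}. It holds if and only if the trivial representation is isolated in the dual. By Serre's theorem, $L$ has (T) if $L_{\rm ab}$ is compact and the quotient of $L$ by a closed central subgroup has (T).

\begin{lemma}\label{kaz}
Assume that $\widehat G$ is connected. Let $L$ have property {\rm(T)}, and let $L\to G$ be a continuous homomorphism such that the $L$-fixed vectors in every unitary representation of $G$ form a $G$-invariant subspace. Then the homomorphism is trivial. In particular, $G$ has no nontrivial closed normal subgroup with property {\rm(T)}.
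\end{lemma}

\begin{proof}
The trivial representation is open and closed in $\widehat L$, so some projection in $C^*(L)$ acts in each representation as the projection onto the fixed vectors. By hypothesis its image in the multiplier algebra of $C^*(G)$ is central. Hence the irreducible representations of $G$ that are trivial on $L$ form a nonempty open and closed set, which is all of $\widehat G$. These representations separate the points of $G$.
\end{proof}

Let $C$ denote the centralizer of $G_0$ in $G$.

\begin{lemma}\label{struct}
If $\widehat G$ is connected, then $G_0$ is a Lie group without nontrivial compact normal subgroups, and $CG_0$ is an open normal subgroup of $G$.
\end{lemma}

\begin{proof}
We use the Gleason--Yamabe structure theory \cite[Ch.~IV]{MZ55}. The group $G_0$ has a largest compact normal subgroup, and the quotient is a Lie group. That subgroup is normal in $G$, hence trivial by Lemma~\ref{kaz}. Next, $G$ has an open subgroup $U$ with a compact normal subgroup $K$ such that $U/K$ is a Lie group. Then $KG_0$ is open. Also $[K,G_0]\subseteq K\cap G_0=\{1\}$, so $K\subseteq C$.
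\end{proof}

\begin{lemma}\label{affine}
If a real Lie algebra $\gg$ does not act nilpotently on its radical $\rg$, then it has a quotient $\ag\rtimes\bg$, where $\ag$ is abelian and $\bg$ is a nonzero irreducible subalgebra of $\mathfrak{gl}(\ag)$.
\end{lemma}

\begin{proof}
The sequence $\rg\supseteq[\gg,\rg]\supseteq[\gg,[\gg,\rg]]\supseteq\cdots$ stabilizes at an ideal $\ag=[\gg,\ag]\ne0$. Passing to a quotient, we may assume that $\ag$ is a minimal ideal. Then $\ag$ is abelian, it is a nontrivial irreducible $\gg$-module, and $\gg$ acts nilpotently on $\rg/\ag$. It suffices to find a subalgebra complementary to $\ag$, for we can then divide by the kernel of its action on $\ag$.

Suppose that some $x\in\rg$ acts nontrivially on $\ag$. Since $[\gg,\rg]$ annihilates every irreducible module, $\ad x|_\ag$ commutes with $\gg$ and is therefore invertible. As $\ad x$ is nilpotent on $\gg/\ag$, its generalized kernel is the desired subalgebra.

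Otherwise a Levi subalgebra $\mathfrak l$ acts irreducibly and nontrivially on $\ag$, and trivially on $\rg/\ag$. Then the sum of $\mathfrak l$ and its centralizer in $\rg$ is the desired subalgebra.
\end{proof}

Limit sets of induced representations, as in Step~2 below, are also used in \cite{BB25b}.

\begin{proposition}\label{conn}
Assume that $\widehat G$ is connected, $T_1$ and satisfies $(*)$, and that $G=CG_0$. Then $G_0$ is a 1-connected nilpotent Lie group.
\end{proposition}

\begin{proof}
Let $\gg$ be the Lie algebra of $G_0$. Since $G=CG_0$, the adjoint group of every quotient of $\gg$ is a quotient of $G$. Its dual is a closed subset of $\widehat G$, so it is $T_1$ and satisfies $(*)$.

\emph{Step 1: the Levi subalgebras of $\gg$ are compact.}
Suppose that $\sg$ is a noncompact simple ideal of a Levi subalgebra, and let $S$ be its adjoint group. We claim that $S$ has (T). If not, then $H^1(S,\pi)\ne0$ for some $\pi\in\widehat S$ \cite[Thm.~3.2.1]{BHV08}, and $\pi\ne1$ because $S$ is perfect. By the Vershik--Karpushev theorem \cite{Lo01}, some sequence in $\widehat S$ converges both to $\pi$ and to $1$. The infinitesimal character is continuous on $\widehat S$ \cite{BD60}, so all the cluster points have the same infinitesimal character as $1$. There are only finitely many such representations, by Harish-Chandra's theorem \cite[Ch.~X]{Kn86}. This contradicts $(*)$. Thus $S$ has (T), and so does its universal cover $\widetilde S$, by Serre's theorem.

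Let $x\in\sg$ be the semisimple element of an $\mathfrak{sl}_2$-triple, so that $\ad_\gg x$ is diagonalizable over $\RR$. Its eigenspaces with nonzero eigenvalues generate a subalgebra $\mathfrak m$, which is an ideal of $\gg$ and hence contains $\sg$. The corresponding integral subgroup $M$ is normal in $G=CG_0$. By Mautner's lemma \cite[Lemma~1.4.8]{BHV08}, a vector fixed by $\exp\RR x$ is fixed by $M$. So the $\widetilde S$-fixed vectors in any representation of $G$ are exactly the $M$-fixed vectors, and they form a $G$-invariant subspace. Lemma~\ref{kaz} now gives $\sg=0$, a contradiction.

\emph{Step 2: $\gg$ acts nilpotently on its radical.}
Otherwise take $\ag\rtimes\bg$ from Lemma~\ref{affine}. Its adjoint group is $A\rtimes S$, where $A=\ag$ and $S$ is the integral subgroup of $\mathrm{GL}(A)$ with Lie algebra $\bg$. Since $\bg$ is irreducible, it is reductive. By Step~1 and Schur's lemma, $S=S_1S_2$ with $S_1$ compact and $S_2$ a connected central group of real or complex scalars.

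Fix $\xi\in\widehat A\setminus\{0\}$, with stabilizer $S_\xi$, and put $\sigma:=\Ind_{S_\xi}^S1$. For every $\xi'$ with the same stabilizer, $\pi_{\xi'}:=\Ind_{A\rtimes S_\xi}^{A\rtimes S}(\xi'\otimes1)$ is irreducible by Mackey's theory. As $\xi'\to0$, continuity of induction shows that $\pi_{\xi'}$ converges to every point of the support of $\sigma$.

If $S_2$ contains a scalar of modulus different from $1$, we can let $\xi'\to0$ inside $S_2\xi$. Then $\pi_{\xi'}\simeq\pi_\xi$, so $\pi_\xi$ is not a closed point, which is impossible. Hence $S$ is compact. Since $S_\xi\ne S$, the representation $\sigma$ contains $1$ and some other irreducible representation, and the sequence $\pi_{\xi/j}$ converges to both. Its cluster points are trivial on $A$, because the orbits $S\xi/j$ shrink to $0$. They therefore lie in the countable set $\widehat S$, contrary to $(*)$.

By Step~2, the radical is nilpotent and commutes with a Levi subgroup of $G_0$. That subgroup is thus normal, and it is compact by Step~1, so it is trivial by Lemma~\ref{struct}. Hence $G_0$ is nilpotent. Its maximal compact subgroup is central, hence trivial, and so $G_0$ is 1-connected.
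\end{proof}

\begin{proof}[Proof of Theorem~\ref{rec}]
(a) Sufficiency is Proposition~\ref{conn}. Conversely, a sequence in $\widehat N$ that converges to a character and to another point is eventually outside the closed Hausdorff set of characters. By Lemma~\ref{line} it has uncountably many cluster points.

(b) If $C^*_r(G)$ has a character, then $G$ is amenable. So we may assume that $C^*(G)\simeq C^*(N)$. Then $G$ is second countable and liminary, and there is a homeomorphism $\widehat G\to\widehat N$ that preserves dimensions. As in (a), $\widehat G$ is connected, $T_1$ and satisfies $(*)$. The Pontryagin dual of $G_{\rm ab}$ is homeomorphic to a vector space, so $G_{\rm ab}$ is a vector group. Consequently, totally disconnected quotients of $G$ have no nontrivial characters.

By Lemma~\ref{struct}, $\Delta:=G/CG_0$ is discrete. The algebra $C^*(\Delta)$ is unital and liminary, so the irreducible representations of $\Delta$ are finite-dimensional. They are therefore characters, hence trivial. Thus $G=CG_0$, and $G_0$ is a 1-connected nilpotent Lie group by Proposition~\ref{conn}.

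It remains to show that $Q:=G/G_0$ is trivial. The closed set $\widehat Q\subseteq\widehat G$ contains only one character. By Lemma~\ref{line} this character is isolated in $\widehat Q$, so $Q$ has (T).

The centre $Z$ of $G_0$ is a vector group, it is central in $C$, and $C/Z\simeq Q$. Since $\Hom(Q,\RR)=0$, the restriction map $\Hom(C,\RR)\to\Hom(Z,\RR)$ is injective. A basis of $\Hom(C,\RR)$ therefore defines a homomorphism $C\to\RR^l$ that maps some vector subspace $Z'\subseteq Z$ isomorphically onto $\RR^l$. Its kernel $L$ satisfies
\[
C=L\times Z',\qquad \Hom(L,\RR)=0,\qquad L/(L\cap Z)\simeq Q .
\]
Since $Q_{\rm ab}$ is trivial, the vector group $L\cap Z$ has dense image in $L_{\rm ab}$. So $L_{\rm ab}$ is connected and has no nonzero homomorphism to $\RR$, which makes it compact. By Serre's theorem $L$ has (T). As $L$ is normal in $G=CG_0$, it is trivial by Lemma~\ref{kaz}. Hence $Q$ is trivial.
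\end{proof}

\section{Proof of Theorem~\ref{main}}\label{pf}

Let $N$ be nonsingular of type $(m,k)$, with $m=2n$. We write $N=V\times\zg$ in exponential coordinates, and identify $V$ and $V^*$ with $\RR^m$. The coadjoint orbits are the points of $V^*$ and the affine spaces $\lambda+V^*$ with $\lambda\in\zg^*\setminus\{0\}$. Hence
\[
\widehat N=\Gamma_\infty\sqcup\Gamma_1,\qquad \Gamma_\infty\simeq\RR^k\setminus\{0\},\quad\Gamma_1\simeq\RR^m,
\]
and the topology has the following property.
\begin{enumerate}
\item[$(\dagger)$] There are sequences with two distinct limits. Each of them lies eventually in $\Gamma_\infty$, and its set of limits is exactly $\Gamma_1$.
\end{enumerate}

\subsection{The $C^*$-algebra of a nonsingular group}

Assume that $k\ge2$. The set $Y:=\{y\in\zg^*:|\Pf\omega_y|=1\}$ is identified with the connected sphere $S^{k-1}$ by radial projection. Each nonzero element of $\zg^*$ is uniquely of the form $y/t^2$, with $y\in Y$ and $t>0$. By polar decomposition, choose complex structures $J_y$ on $V$, compatible with $\omega_y$ and continuous in $y$. Put $|v|_y^2:=\omega_y(v,J_yv)$.

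We recall the Bargmann--Fock model; see \cite{BC86}. Let $\pi_y$ be the irreducible representation with central character $e^{iy}$, and put $W_y(v):=\pi_y(v,0)$. There is a unit vector $\psi_y$ with $\langle W_y(v)\psi_y,\psi_y\rangle=e^{-|v|_y^2/4}$. The change of variables $v\mapsto\xi:=\omega_y(\cdot,v)$ preserves Lebesgue measure. The map that sends a vector $h$ to the function
\[
\xi\mapsto(2\pi)^{-n/2}\langle h,W_y(v)\psi_y\rangle
\]
is an isometry into $L^2(\RR^m)$. Its range projection $P_y$ has the kernel
\[
p_y(\xi,\xi')=(2\pi)^{-n}\exp\bigl(-\tfrac i2\omega_y(v,v')-\tfrac14|v-v'|_y^2\bigr).
\]
Thus $P$ is admissible of density $(2\pi)^{-n}$. Realizing $\pi_y$ on the range of $P_y$, we have
\begin{equation}\label{weyl}
P_y\,e^{i\langle\cdot,w\rangle}P_y=e^{-|w|_y^2/4}\,W_y(w)\qquad(w\in V).
\end{equation}
Indeed, the left side has the same commutation relations with all $W_y(v)$ as $W_y(w)$ has. It is therefore a multiple of $W_y(w)$, and its expectation in $\psi_y$ is the Gaussian integral $e^{-|w|_y^2/2}$.

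The next lemma is a variant of the descriptions by operator fields in \cite{LT11} and \cite{GL16}.

\begin{lemma}\label{field}
$C^*(N)\simeq\Ec(P)$.
\end{lemma}

\begin{proof}
The representation $\pi_{y,t}(w,z):=e^{i\langle y,z\rangle/t^2}W_y(w/t)$ is irreducible and corresponds to $y/t^2\in\Gamma_\infty$. For $F\in C_c(N)$ put
\[
a(y,t):=\pi_{y,t}(F),\qquad f(\xi):=\int F(w,z)e^{i\langle\xi,w\rangle}\,dw\,dz .
\]
By \eqref{weyl}, $a(y,t)=P_ygP_y$ for a function $g\in C_0(\RR^m)$ that depends continuously on $(y,t)$. So $a$ is compact-valued and norm continuous. As $t\to0$ it tends to $0$ uniformly in $y$, by the Riemann--Lebesgue lemma in the variable $z$. Again by \eqref{weyl},
\[
\|a(y,t)-P_yf_tP_y\|\le\int|F(w,z)|\,\bigl|e^{i\langle y,z\rangle/t^2}-e^{-|w|_y^2/4t^2}\bigr|\,dw\,dz,
\]
which tends to $0$ uniformly in $y$ as $t\to\infty$.

Hence $F\mapsto(a,f)$ extends to a $*$-homomorphism $C^*(N)\to\Ec(P)$. It is injective, since every irreducible representation of $N$ factors through it. The algebra $\Ec(P)$ is liminary, and its irreducible representations are the evaluations of $a$ and of $f$. These remain irreducible and pairwise inequivalent on $C^*(N)$. By the Stone--Weierstrass theorem for such algebras \cite[\S11.1]{Di77}, the map is onto.
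\end{proof}

The following is a case of the index theorem for Toeplitz operators \cite{Bo79}, with parameters. We give a direct proof.

\begin{lemma}\label{index}
Up to sign, $\ind P$ is the class of a line bundle over $Y$.
\end{lemma}

\begin{proof}
Transport $|\cdot|_y$ and $J_y$ to $V^*=\RR^m$, changing the sign of $J_y$ if necessary. In orthonormal complex coordinates $z_1,\dots,z_n$, the range of $P_y$ is then the closure of $\CC[z]e^{-|z|^2/4}$.

Write $|\xi|_y=|A_y\xi|$ with $A_y$ positive definite. The homotopy $u(A_y^s\xi)$, $0\le s\le1$, followed by a compactly supported perturbation, lets us compute the index with the symbol $\gamma(A_y\xi)/|\xi|_y$. Now $\gamma\circ A_y$ makes $\Sigma$ an irreducible Clifford module for $|\cdot|_y$. Another one is the complex exterior algebra $\Lambda_y$ of $(\RR^m,J_y)$, with the action $\sum_i(z_i\epsilon_i+\bar z_i\epsilon_i^*)$, where $\epsilon_i$ is exterior multiplication by the $i$th basis vector. By Schur's lemma, $\Sigma\simeq\Lambda_y\otimes L_y$ for a line bundle $L$. As $Y$ is connected, this isomorphism either preserves the grading for all $y$ or reverses it for all $y$.

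Integration in polar coordinates shows that the compression of $z_i/|z|$ to the range of $P_y$ maps a homogeneous polynomial $q$ of degree $l$ to $\kappa_lz_iq$, with $\kappa_l>0$. So the compression of our symbol is $\partial+\partial^*$, where $\partial$ is the Koszul differential $\sum z_i\epsilon_i$ on $\CC[z]\otimes\Lambda_y\otimes L_y$, rescaled by $\kappa_l$ in polynomial degree $l$. This operator preserves the finite-dimensional subspaces on which the polynomial degree minus the exterior degree is constant. The Koszul complex is exact except for the constants in top exterior degree. Hence $\ker(\partial+\partial^*)$ is the line $1\otimes\Lambda^n_y\otimes L_y$, and the lemma follows.
\end{proof}

\begin{proposition}\label{flex}
Nonsingular groups of the same type have isomorphic $C^*$-algebras.
\end{proposition}

\begin{proof}
For $k=1$ there is only one group of each type, so let $k\ge2$. Two operations on admissible families preserve the density and the isomorphism class of $\Ec(P)$. The first is conjugation by a reflection of $\RR^m$, which changes the sign of the index. The second replaces $P_y$ by $P_y\otimes q_y$, where $q$ is a continuous family of rank-one projections on some $\CC^d$. It multiplies the index by the line bundle defined by $q$.

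By Lemmas~\ref{field} and~\ref{index}, the $C^*$-algebra of every group of type $(2n,k)$ is therefore isomorphic to $\Ec(P)$ for an admissible family over $S^{k-1}$ of density $(2\pi)^{-n}$ and index~$1$. Now apply Proposition~\ref{unique}.
\end{proof}

\subsection{Recovering the type from the unitary dual}

\begin{proposition}\label{type}
If $G$ is a connected locally compact group and $\widehat G$ is homeomorphic to $\widehat N$, then $G$ is nonsingular of the same type as $N$.
\end{proposition}

\begin{proof}
Transport the partition $\Gamma_\infty\sqcup\Gamma_1$ to $\widehat G$. Since $(\dagger)$ implies $(*)$, Theorem~\ref{rec}(a) shows that $G$ is a 1-connected nilpotent Lie group. It is not abelian, as $\widehat G$ is not Hausdorff.

By $(\dagger)$, every homeomorphism of $\widehat G$ preserves $\Gamma_1$. This applies to the dilations of $\gg^*$ and to the translations by characters. If $\xi\notin(\gg^2)^\perp$, then the sequence $\Oc_{\xi/j}$ converges to every point of a line through $0$, by the first part of Lemma~\ref{line}. So it lies eventually in $\Gamma_\infty$, and its set of limits is $\Gamma_1$. It follows that $\Oc_\xi\in\Gamma_\infty$ and $0\in\Gamma_1$. Therefore $\Gamma_1=(\gg^2)^\perp$.

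Suppose that $\gg^3\ne0$. Choose $\zeta\in\gg^*$ vanishing on $\gg^4$ but not on $\gg^3$, and $x\in\gg$ such that $\eta:=\zeta\circ\ad x$ does not vanish on $\gg^2$. Since $\zeta\circ(\ad x)^3=0$, we have
\[
(\eta+\varepsilon\zeta)\circ e^{-(2/\varepsilon)\ad x}=-\eta+\varepsilon\zeta\qquad(\varepsilon>0).
\]
So $\Oc_{\eta+\zeta/j}$ converges both to $\Oc_\eta$ and to $\Oc_{-\eta}$. As $\eta$ vanishes on $\gg^3$, restriction to $\gg^2$ is constant on each of these two orbits. They are thus distinct points of $\Gamma_\infty$, which contradicts $(\dagger)$.

Hence $\gg$ is two-step nilpotent, and $\Oc_\xi=\xi+\gg(\xi)^\perp$, where $\gg(\xi)$ is the radical of the form $\langle\xi,[\cdot,\cdot]\rangle$. For $\xi\notin(\gg^2)^\perp$, the set of limits of $\Oc_{\xi/j}$ is $\gg(\xi)^\perp$. We saw that this set is $\Gamma_1$, so $\gg(\xi)=\gg^2$. Thus $G$ is nonsingular and $\gg^2$ is the centre of $\gg$. Its type is read off from the dimensions of the manifolds $\Gamma_1$ and $\Gamma_\infty$.
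\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Condition (i) implies (ii) and (iii), by Proposition~\ref{flex} and amenability. Each of (ii) and (iii) implies (iv), by Theorem~\ref{rec}(b). Finally, (iv) implies (i) by Proposition~\ref{type}.
\end{proof}

\subsection{Rigid and non-rigid groups}

\begin{proof}[Proof of Corollary~\ref{dich}]
By Theorem~\ref{main} we only have to count the groups of each type $(m,k)$. They correspond to the $\mathrm{GL}(V)$-orbits of $k$-dimensional subspaces of $\Lambda^2V^*$ on which the Pfaffian has no nontrivial zero. For $k=1$ there is a single orbit. For $k\ge2$ the Pfaffian must have even degree, so $m=4p$.

\emph{Case $m=4$.} The Pfaffian is a quadratic form of signature $(3,3)$, and the subspaces in question are the definite ones. So $k\le3$. The group $\mathrm{SL}(V)$ acts as $\mathrm{SO}_0(3,3)$, which is transitive on the positive definite subspaces of each dimension. A reflection of $V$ exchanges positive and negative subspaces. Hence there is exactly one group of type $(4,2)$ and one of type $(4,3)$. They are the complex and the quaternionic Heisenberg group.

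\emph{Case $m\ge8$, $k=2$.} For $a\ge1$ define $T_a\colon\CC\to\CC$ by $T_a(x+iy):=ax+iy$. Take $V=\CC^{2p}$, $\zg=\CC$ and
\[
[v,w]_a:=T_a(v_1w_2-v_2w_1)+\sum_{j=2}^p(v_{2j-1}w_{2j}-v_{2j}w_{2j-1}).
\]
Then $\Pf\omega_\lambda=\pm(a^2\lambda_1^2+\lambda_2^2)(\lambda_1^2+\lambda_2^2)^{p-1}$, so the group is nonsingular. An isomorphism preserves the Pfaffian up to a scalar and a linear change of $\lambda$, so it preserves the pair of definite quadratic factors up to scalars. The ratio of the larger to the smaller eigenvalue of one factor with respect to the other is $a^2$. Hence these groups are pairwise non-isomorphic.

\emph{Case $m\ge8$, $k\ge3$.} For $v\ne0$ the map $\lambda\mapsto\omega_\lambda(v,\cdot)$ is injective with values in $v^\perp$, so $k\le m-1$. The subspaces in question form an open subset of a Grassmannian of dimension
\[
k\Bigl(\tbinom m2-k\Bigr)\ge3\Bigl(\tbinom m2-3\Bigr)>m^2=\dim\mathrm{GL}(V).
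\]
Every orbit is thus a null set. If the open subset is nonempty, it contains uncountably many orbits.
\end{proof}

\end{document}
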